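\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\numberwithin{equation}{theorem}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\dual}{\vee}
\newcommand{\Ubar}{\overline{U}}
\newcommand{\Ybar}{\overline{Y}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\FIsoc}{\mathbf{F-Isoc}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
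\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{An elementary proof of the tame cut-by-curves criterion for overconvergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Fix a finite field $k$ of characteristic $p$ and a smooth, geometrically irreducible variety $X$ over $k$. An overconvergent $F$-isocrystal on $X$ is determined by the underlying convergent one, so overconvergence is a property which a convergent $F$-isocrystal may or may not have. Like regularity for a connection in characteristic $0$, it is a condition at infinity, and one expects it to be detected on curves \cite[Conjecture~5.17]{notes}.

Shiho \cite{shiho-curves} proved a criterion of this kind for modules with connection that are already defined on a strict neighborhood. Grubb, Kedlaya, and Upton \cite[Theorem~9.7]{gku} proved the conjecture whenever one dominant morphism makes all restrictions to curves tame. Their proof, the only one known to us, is global and arithmetic. It builds an overconvergent object with the correct Frobenius eigenvalues from Drinfeld's theorem \cite{drinfeld} and the existence of crystalline companions \cite{companions2}, and so it rests on the Langlands correspondence for function fields. That object is then compared with the given one by means of weights, a Lefschetz theorem for convergent $F$-isocrystals, and a local study of extensions.

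We prove the same theorem (Theorem~\ref{T:main}) by semilinear algebra over power series rings, without companions, weights, Frobenius eigenvalues, or Lefschetz theorems. Near a boundary divisor $t=0$, the isocrystal is a family of Frobenius modules over Laurent series in $t$. Each member has a basis in which Frobenius has no poles, but we are told nothing about how these bases vary. The key is that the left inverse $\psi$ of Frobenius shrinks poles. After a suitable twist, a vector fixed by $\psi$ therefore has no pole in \emph{any} such basis, and a nonzero fixed vector can be constructed for the whole family at once (\S\ref{S:fixed}). This starts an induction on the rank (\S\ref{S:interpolation}). As $\psi$ requires perfect coefficients, we then descend to the original base (\S\S\ref{S:rigidity}--\ref{S:descent}). The local argument quotes only Weierstrass preparation and the Dieudonn\'e--Manin theorem. To globalize it we use the general facts of \S\ref{S:general}, a Bertini theorem, and a finite map to projective space.

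The operator $\psi$ and its effect on poles go back to Dwork. Our use of its fixed vectors is borrowed from the theory of \'etale $(\varphi,\Gamma)$-modules, in particular from Cherbonnier--Colmez \cite{cc} and Berger \cite[Appendix~A]{berger}, and the lattice in Lemma~\ref{L:norm} is an analogue of Colmez's $D^\natural$ \cite{colmez}. From \cite{gku} we keep the plan of finding one subobject and then treating extensions, as well as the device of extending the connection by full faithfulness.

\section{Generalities on overconvergence} \label{S:general}

We collect here the facts about isocrystals that will be quoted without proof.

\begin{notation}
Varieties are reduced, separated, and of finite type over $k$. As in \cite{gku}, a \emph{smooth curve} in a variety is a smooth, geometrically irreducible, locally closed subscheme of dimension $1$. For a smooth dense open subscheme $U$ of a variety $\Ubar$, we write $\FIsoc(U,\Ubar)$ for the category of $F$-isocrystals on $U$ overconvergent within $\Ubar$ \cite[Definition~2.4]{notes}. It is written $\FIsoc(U)$ if $\Ubar=U$ and $\FIsoc^\dagger(U)$ if $\Ubar$ is proper. For definiteness, Frobenius structures refer to the $p$-power Frobenius; a fixed higher power would do equally well. An overconvergent $F$-isocrystal on a curve is \emph{tame} if its local monodromy at each point at infinity becomes unipotent over a tamely ramified extension.
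\end{notation}

\begin{lemma} \label{L:standard}
The following statements hold.
\begin{enumerate}
\item[(a)] The functor $\FIsoc(U,\Ubar) \to \FIsoc(U)$ is fully faithful.
\item[(b)] Let $Y \to X$ be a dominant morphism of smooth, geometrically irreducible varieties. An object of $\FIsoc(X)$ is overconvergent if its pullback to $Y$ is.
\item[(c)] If $\Sigma \subset \PP^d \setminus \AAA^d$ is closed of codimension at least $2$ in $\PP^d$, then the functor $\FIsoc^\dagger(\AAA^d) \to \FIsoc(\AAA^d, \PP^d \setminus \Sigma)$ is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
These are \cite[Theorem~4.2.1]{semistable2}, \cite[Corollary~5.9]{notes}, and a case of \cite[Theorem~3.1]{shiho-purity}.
\end{proof}

By (a), we may regard $\FIsoc(U,\Ubar)$ as a full subcategory of $\FIsoc(U)$. It is closed under direct summands, and membership in it is Zariski local on $\Ubar$.

\begin{lemma} \label{L:covers}
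Let $g: \Ubar' \to \Ubar$ be finite, flat, surjective, and \'etale over $U$, and put $U' := g^{-1}(U)$. Then the functors $g^*$ and $g_*$ between $\FIsoc(U)$ and $\FIsoc(U')$ both preserve and reflect overconvergence within $\Ubar$ and $\Ubar'$.
\end{lemma}
\begin{proof}
They preserve it by \cite[Remarks~2.5 and~2.8]{notes}. They reflect it because the identity functor is a direct summand of both $g_* g^*$ and $g^* g_*$.
\end{proof}

\begin{lemma} \label{L:tame}
Let $\calE$ be a tame overconvergent $F$-isocrystal of rank $r$ on a smooth curve, let $z$ be a uniformizer at a point at infinity, and put $e := p^{r!}-1$. Then the pullback of $\calE$ to the cover $t^e = z$ extends across that point as a convergent log-$F$-isocrystal.
\end{lemma}
\begin{proof}
The exponents at this point form a set of at most $r$ elements of $\ZZ_{(p)}/\ZZ$. Because of the Frobenius structure, multiplication by $p$ permutes them, so $e$ kills them. The pullback thus has unipotent monodromy. By \cite[Theorem~6.4.5]{semistable1}, restriction is an equivalence from convergent log-isocrystals with nilpotent residues to overconvergent isocrystals with unipotent monodromy. Hence the pullback extends, along with its Frobenius structure.
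\end{proof}

\section{Frobenius modules in families}

We now set up the rings which describe a neighborhood of the generic point of a divisor.

\begin{notation} \label{N:rings}
Let $R$ be a domain which is \'etale over $k[x_1^{\pm 1},\dots,x_n^{\pm 1}]$, and let $R^+$ be its integral closure in an algebraic closure $\ell$ of $\Frac R$. For nonzero $f \in R$, write $R_f$ and $R^+_f$ for the rings obtained by inverting $f$; note that $\bigcup_f R_f^+ = \ell$. Let $\calR_f \subset W(R_f^+)$ be the $p$-adically complete \'etale lift of $R_f$, embedded so that the $x_i$ are Teichm\"uller elements. With $\wedge$ denoting $p$-adic completion, put
\[
\Omega := \bigcup_f W(R_f^+)\llbracket t \rrbracket, \qquad
\Gamma := \bigcup_f W(R_f^+)((t))^\wedge, \qquad
S := \Omega[p^{-1}], \qquad E := \Gamma[p^{-1}].
\]
Using $\calR_f$ in place of $W(R_f^+)$ gives subrings $\Omega_0, \Gamma_0, S_0, E_0$. An element has \emph{level} $f$ if it comes from the term indexed by $f$. Infinite sums will always be formed at a fixed level.

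Let $|\cdot|$ be the Gauss norm, extended to vectors and matrices by taking maxima. We have $\Gamma = \Gamma^- \oplus \Omega$, where $\Gamma^-$ consists of the series in strictly negative powers of $t$. We give $E/S$ the norm of $\Gamma^-[p^{-1}]$.
\end{notation}

\begin{lemma} \label{L:rings}
The following statements hold, with or without the subscript $0$.
\begin{enumerate}
\item[(a)] The rings $\Gamma$ and $\Omega/p$ are discrete valuation rings, $\Omega$ is noetherian and local, and every nonzero ideal of $S$ is generated by a distinguished polynomial.
\item[(b)] We have $1+p\Mat_r(\Gamma) = (1+p\Mat_r(\Gamma^-))\,(1+p\Mat_r(\Omega))$.
\item[(c)] We have $\GL_r(E) = \GL_r(\Gamma) \GL_r(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By changing the level we can invert the first nonzero coefficient of any given series modulo $p$. So (a) follows from Weierstrass preparation and division, as it does for $W(k)\llbracket t \rrbracket$. Part (b) follows from $\Gamma = \Gamma^- + \Omega$ by successive approximation.

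For $Q \in \GL_r(E)$, the $\Omega$-module $L := QS^r \cap \Gamma^r$ is bounded, hence finitely generated. The module $L/pL$ embeds in $(\Gamma/p)^r$, and spans it because $S[t^{-1}]$ is dense in $E$. Thus $L/pL$ is free of rank $r$ over $\Omega/p$. A lift of a basis is a basis of both $L$ and $\Gamma^r$, proving (c).
\end{proof}

\begin{defn}
Let $q$ be a power of $p$. Let $\sigma$ act on the above rings by the $q$-power Witt vector Frobenius on coefficients and by $t \mapsto t^q$. A \emph{$\varphi$-module} over $S$, $E$, $S_0$, or $E_0$ is a finite free module with a $\sigma$-semilinear map $\varphi$ carrying bases to bases. A \emph{model} of a $\varphi$-module $M$ over $E$ is a $\varphi$-module $N \subset M$ over $S$ with $N \otimes_S E = M$; similarly over $E_0$.

The \emph{slopes} of a $\varphi$-module are those of its base extension to the Witt vectors of an algebraic closure of $\Gamma/p$, normalized so that $p^\mu \sigma$ has slope $\mu$. Over $S$ and $E$ we only consider $\varphi$-modules with integer slopes. This can be arranged in rank $r$ by replacing $\varphi$ with $\varphi^{r!}$, and it is preserved by subquotients, duals, and tensor products. Given a basis, write $A$ and $A_m$ for the matrices of $\varphi$ and $\varphi^m$. By Dieudonn\'e--Manin, up to bounded factors we have
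\begin{equation} \label{eq:growth}
|A_m| \asymp p^{-m\mu_{\min}}, \qquad |A_m^{-1}| \asymp p^{m\mu_{\max}},
\end{equation}
where $\mu_{\min}$ and $\mu_{\max}$ are the smallest and largest slopes.
\end{defn}

\begin{defn}
The rings $S$ and $E$ are free over their images under $\sigma$, with basis $1,t,\dots,t^{q-1}$. On a $\varphi$-module over either ring, we may thus define operators $\psi_i$ by
\[
v = \sum_{i=0}^{q-1} t^i \varphi(\psi_i v),
\]
and we put $\psi := \psi_0$. A \emph{word of length $m$} is a composite of $m$ of the $\psi_i$. By iteration, $v = \sum_{0 \leq i<q^m} t^i \varphi^m(v_i)$, where the $v_i$ are the images of $v$ under these words. In coordinates this gives
\begin{equation} \label{eq:words}
|A_m^{-1} v| = \max \{ |wv| : w \text{ a word of length } m \}.
\end{equation}
For $h$ in the dual module, the definition also gives
\begin{equation} \label{eq:adjoint}
\psi_i \langle \varphi v, h \rangle = \langle v, \psi_i h \rangle.
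\end{equation}
On scalars, $\psi_i(\sum_j a_j t^j) = \sum_j \sigma^{-1}(a_{qj+i}) t^j$. Consequently
\begin{equation} \label{eq:scalar}
|g| = \max_i |\psi_i g| \quad \text{and} \quad \lim_{m \to \infty} \psi^m g = 0 \qquad (g \in E/S).
\end{equation}
\end{defn}

\begin{lemma} \label{L:submodule}
Let $N$ be a $\varphi$-module over $S$ and let $N'$ be an $S$-submodule stable under all $\psi_i$. Then $N'$ and $N/N'$ are $\varphi$-modules.
\end{lemma}
\begin{proof}
The modules $N' \subseteq S\varphi(N')$ have the same rank. So the torsion of $N/N'$ surjects onto that of $N/S\varphi(N') \cong \sigma^*(N/N')$. But $\sigma^*$ multiplies the degrees of elementary divisors by $q$. Hence both torsion modules vanish, and $N' = S\varphi(N')$.
\end{proof}

We call $N \neq 0$ \emph{irreducible} if its only such submodules are $0$ and $N$. This property passes to the dual, and every $N$ has a finite filtration with irreducible quotients.

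\begin{defn}
A \emph{point} is a $k$-algebra homomorphism $s: R^+ \to \overline{k}$. A statement holds for \emph{almost all} $s$ if, for some nonzero $f \in R$, it holds whenever $s(f) \neq 0$. At such points, elements of level $f$ specialize to the rings $\Omega_s, \Gamma_s, S_s, E_s$ formed with coefficients in $W(\overline{k})$. These rings are the case $R=k$ of Notation~\ref{N:rings}, so Lemmas~\ref{L:rings} and~\ref{L:submodule} apply to them; we impose no condition on slopes over them.

Specialization, denoted by a subscript $s$, commutes with $\sigma$ and the $\psi_i$ and does not increase norms. An element of $E$ is zero, or lies in $S$, if and only if the same is true of almost all of its specializations.
\end{defn}

\section{Fixed vectors of $\psi$} \label{S:fixed}

This section contains the main idea. Let $M$ be a nonzero $\varphi$-module over $E$ whose largest slope is $0$.

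\begin{lemma} \label{L:regular}
If $v \in M$ satisfies $\psi v = v$, then $v$ lies in every model of $M$. Moreover, for almost all $s$, the vector $v_s$ lies in every model of $M_s$.
\end{lemma}
\begin{proof}
By \eqref{eq:growth} and \eqref{eq:words}, the operators $\psi^m$ are uniformly bounded. If $N$ is a model, then $N[t^{-1}]$ is dense in $M$, and $\psi^m(t^{-j} N) \subseteq N$ for $q^m > j \geq 0$. Thus $v = \psi^m v$ is arbitrarily close to $N$, which is closed. The matrices $A_m^{-1}$ have a common level, so their specializations are also bounded and the same proof applies to $M_s$.
\end{proof}

\begin{lemma} \label{L:fixed}
There exists a nonzero $v \in M$ with $\psi v = v$.
\end{lemma}
\begin{proof}
By \eqref{eq:growth} and \eqref{eq:words}, the vectors $v$ with $|A_m^{-1} v| \leq 1$ for all $m \geq 0$ form a $\Gamma$-lattice stable under the $\psi_i$. In a basis of this lattice $A^{-1}$ is integral. No $A_m^{-1}$ vanishes modulo $p$, as otherwise these matrices would tend to $0$. It suffices to find a level $f$ at which $\psi-1$ is surjective but not injective on $R_f^+((t))^r$, for then a nonzero fixed vector lifts by successive approximation. From now on we work modulo $p$.

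The increasing union of the kernels of the $A_m^{-1}$ is a proper subspace of $(\Gamma/p)^r$. On it $\psi$ is nilpotent, so $\psi - 1$ is bijective. A vector lies in this subspace if and only if its images under all $\psi_i$ do. In an adapted basis, $A^{-1}$ is therefore block triangular and invertible on the quotient. Passing to the quotient, we may assume that $A^{-1} \in \GL_r(R_f^+((t)))$, so that $\varphi$ is defined modulo $p$.

Put $L_j := t^j R_f^+\llbracket t \rrbracket^r$. Choose $c>0$ such that $\varphi(L_j) \subseteq L_{j+1}$ and $\psi(L_{-j}) \subseteq L_{-j}$ for all $j \geq c$. For $y \in L_c$ we have
\[
(\psi-1) \sum_{m \geq 0} \varphi^m(t \varphi y) = 0, \qquad (\psi-1) \sum_{m \geq 1} \varphi^m y = y.
\]
The first sum is nonzero if $y \neq 0$, since $1-\varphi$ takes it to $t\varphi y$. It remains to solve $\psi z - z \equiv y \pmod{L_c}$ for a given $y \in L_{-j}$ with $j \geq c$. Let $z$ involve only the powers $t^{-j},\dots,t^{c-1}$, with unknown scalar coefficients $z_\alpha$. The congruence amounts to one equation for each unknown, of the form
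\[
(z_\alpha + y_\alpha)^q = (\text{a linear form in the unknowns}).
\]
These equations define a nonzero finite free $R_f^+$-algebra. They thus have a solution in $\ell$, and this solution lies in $R_f^+$ because it is integral.
\end{proof}

\begin{cor} \label{C:eigenvector}
Let $H$ be a nonzero $\varphi$-module over $S$ with smallest slope $\mu$. Then there is a nonzero $h \in H^\dual$ with $\psi h = p^\mu h$.
\end{cor}
\begin{proof}
Apply both lemmas to $H^\dual \otimes_S E$ with $\varphi$ replaced by $p^\mu \varphi$.
\end{proof}

\section{Interpolation of models} \label{S:interpolation}

We next show that models of the specializations always fit together, beginning with a linear version of this statement.

\begin{defn}
For a $\varphi$-module $H$ over $S$, let $P(H) := (H \otimes_S E)/H$ be its module of \emph{polar parts}. It has an action of $\varphi$, a norm defined up to equivalence, and a pairing with $H^\dual$ valued in $E/S$. A family of elements $u(s) \in P(H_s)$, given for almost all $s$, is \emph{interpolable} if some $u \in P(H)$ satisfies $u_s = u(s)$ for almost all $s$.
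\end{defn}

\begin{lemma} \label{L:linear}
If the family $\varphi u(s) - u(s)$ is interpolable, then so is the family $u(s)$.
\end{lemma}
\begin{proof}
The claim passes to extensions: interpolate the image of $u(s)$ in the quotient, subtract a lift, and apply the claim to the submodule. So let $H$ be irreducible with smallest slope $\mu$, and write $\varphi u(s) - u(s) = y_s$. If $\mu > 0$, then by \eqref{eq:growth} we may take $u = -\sum_{m \geq 0} \varphi^m y$.

Suppose that $\mu \leq 0$. Let $H'$ be the $S$-module of those $h \in H^\dual$ for which the family $\langle u(s), h_s \rangle \in E_s/S_s$ is interpolable. By \eqref{eq:adjoint},
\[
\langle u(s), \psi_i h_s \rangle = \psi_i \langle u(s), h_s \rangle + \psi_i \langle y, h \rangle_s,
\]
so $H'$ is stable under the $\psi_i$. For $h$ as in Corollary~\ref{C:eigenvector}, the case $i=0$ of this identity and \eqref{eq:scalar} give
\[
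\langle u(s), h_s \rangle = \Big( \sum_{m \geq 1} (p^{-\mu} \psi)^m \langle y, h \rangle \Big)_s.
\]
Hence $H' \neq 0$, and so $H' = H^\dual$. This says that the coordinates of $u(s)$ are interpolable.
\end{proof}

For the rest of this section, let $M$ be a $\varphi$-module over $E$, and suppose given a model $N(s)$ of $M_s$ for almost all $s$. Put
\[
N := \{ v \in M : v_s \in N(s) \text{ for almost all } s \}.
\]
This is an $S$-module stable under $\varphi$ and the $\psi_i$; in particular $N = S\varphi(N)$.

\begin{lemma} \label{L:finite}
The module $N$ is a model of its $E$-span.
\end{lemma}
\begin{proof}
Choose a basis $v_1,\dots,v_d \in N$ of the span. It suffices to find a nonzero $D \in S$ with $DN \subseteq \sum_i S v_i$, since then $N$ is free of rank $d$.

The vector $\omega := v_1 \wedge \cdots \wedge v_d$ satisfies $\varphi \omega = c \omega$ for some $c \in E^\times$. By Lemma~\ref{L:rings}(b), we can write $c = t^j c^- c^+$ with $j \in \ZZ$, $c^- \in 1+p\Gamma^-$, and $c^+ \in S^\times$. Such a factorization is unique, and the same holds over $E_s$. For almost all $s$, the vector $\omega_s$ is the product of a distinguished polynomial $D(s)$ and a primitive vector of $\wedge^d N(s)$. Since $\varphi$ preserves primitivity, $c_s \in S_s^\times \cdot \sigma(D(s))/D(s)$.

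Write $D(s) = t^a \delta$ with $a = \deg D(s)$, so that $\delta \in 1+p\Gamma_s^-$. Uniqueness gives $j = (q-1)a$ and $c_s^- = \sigma(\delta)/\delta$. Thus $a$ is independent of $s$, and $\delta = \prod_{m \geq 0} \sigma^m(c_s^-)^{-1}$ as a formal power series in $t^{-1}$. Therefore $D(s) = D_s$, where $D$ is the polynomial part of $t^a \prod_{m \geq 0} \sigma^m(c^-)^{-1}$.

Now let $\sum_i b_i v_i \in N$. By Cramer's rule, $(b_i \omega)_s \in \wedge^d N(s)$ for almost all $s$. Hence $(D b_i)_s \in S_s$ for almost all $s$, and so $D b_i \in S$.
\end{proof}

\begin{lemma} \label{L:interpolation}
The module $N$ is a model of $M$, and $N_s = N(s)$ for almost all $s$.
\end{lemma}
\begin{proof}
We use induction on the rank. We may assume that $M \neq 0$ and, after scaling $\varphi$, that its largest slope is $0$. Then $N \neq 0$ by Lemmas~\ref{L:regular} and~\ref{L:fixed}. By Lemmas~\ref{L:finite} and~\ref{L:submodule}, $N(s)/N_s$ is a model of $(M/EN)_s$ for almost all $s$. By induction, these are the specializations of a model $N''$ of $M/EN$.

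Form a basis of $M$ from a basis of $N$ and a lift of a basis of $N''$. The matrix of $\varphi$, and a basis of $N(s)$ for almost all $s$, then have the shapes
\[
\begin{pmatrix} A' & C \\ 0 & A'' \end{pmatrix}, \qquad \begin{pmatrix} 1 & u(s) \\ 0 & 1 \end{pmatrix}.
\]
Since $N(s)$ is $\varphi$-stable, $A'_s \sigma(u(s)) - u(s) A''_s + C_s$ has entries in $S_s$. In other words, for $H := \Hom(N'', N)$ we have $\varphi u(s) - u(s) = -(C (A'')^{-1})_s$ in $P(H_s)$. By Lemma~\ref{L:linear}, there is a matrix $u$ over $E$ such that $u_s - u(s)$ has entries in $S_s$ for almost all $s$. The columns of $\left(\begin{smallmatrix} 1 & u \\ 0 & 1 \end{smallmatrix}\right)$ then lie in $N$ by definition. So $EN = M$, and $N(s)/N_s = 0$ for almost all $s$.
\end{proof}

\section{Rigidity of polar parts} \label{S:rigidity}

To descend models from $S$ to $S_0$, we need to know that $\varphi$ has no infinite backward orbits on $P(H)$, even approximate ones. The same eigenvector of $\psi$ proves this.

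\begin{lemma} \label{L:norm}
Let $H$ be an irreducible $\varphi$-module over $S$ with smallest slope $\mu$. There is a $\QQ_p$-linear map $\iota: P(H) \to E/S$ such that $u \mapsto |\iota u|$ is equivalent to the norm of $P(H)$, and
\[
|\iota \varphi u| = |p^\mu \iota u|, \qquad \psi \iota \varphi u = p^\mu \iota u \qquad (u \in P(H)).
\]
\end{lemma}
\begin{proof}
Scale $\varphi$ so that $\mu = 0$, and take $h$ as in Corollary~\ref{C:eigenvector}. Let $\Lambda_m \subset H^\dual$ be the $\Omega$-span of the images of $h$ under the words of length $m$. These modules increase with $m$ because $\psi h = h$, and they are uniformly bounded by \eqref{eq:growth} and \eqref{eq:words}. As $\Omega$ is noetherian, they equal a fixed $\Lambda$ for all $m \geq m_0$. Since $\psi_i \Lambda_m \subseteq \Lambda_{m+1}$, irreducibility gives $\Lambda[p^{-1}] = H^\dual$. By \eqref{eq:adjoint} and \eqref{eq:scalar},
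\[
|\langle \varphi^m u, h \rangle| = \max_{h' \in \Lambda} |\langle u, h' \rangle| \qquad (m \geq m_0).
\]
Hence $\iota u := \langle \varphi^{m_0} u, h \rangle$ has the first two properties. The last one is \eqref{eq:adjoint}.
\end{proof}

\begin{lemma} \label{L:rigidity}
For any $\varphi$-module $H$ over $S$, there is no sequence of nonzero elements $u_m \in P(H)$ such that $|u_m - \varphi u_{m+1}| = o(|u_m|)$ as $m \to \infty$.
\end{lemma}
\begin{proof}
Filter $H$ with irreducible quotients $H_i$, and take $\mu_i, \iota_i$ as in Lemma~\ref{L:norm}. An $S$-linear splitting gives $P(H) = \bigoplus_i P(H_i)$, on which $\varphi$ is triangular; let $\Delta$ be its diagonal part. Use the norm $\max_i c_i |\iota_i(\cdot)|$, for constants $c_i>0$. Then $\Delta$ multiplies norms on $P(H_i)$ by $\rho_i := p^{-\mu_i}$. We choose the $c_i$ so that the strictly triangular operator $\varphi - \Delta$ has norm less than $\rho := \min_i \rho_i$.

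Suppose that the sequence exists. Then $|u_m| = O(|u_{m+1}|)$, so after dropping finitely many terms we have
\begin{equation} \label{eq:orbit}
|u_m - \Delta u_{m+1}| < \rho |u_{m+1}| \leq |\Delta u_{m+1}| = |u_m|.
\end{equation}
Call $i$ \emph{dominant at $m$} if the component $u_{m,i}$ has norm $|u_m|$. Among the indices which are dominant somewhere, choose $i$ with $\rho_i$ minimal. If $i$ is dominant at $m$ and $j$ is dominant at $m+1$, then \eqref{eq:orbit} gives
\[
\rho_i |u_{m+1,i}| = |u_m| \geq \rho_j |u_{m+1}| \geq \rho_i |u_{m+1}|.
\]
So $i$ is dominant at every large $m$, and for these $m$ the elements $g_m := p^{m\mu_i} \iota_i(u_{m,i})$ of $E/S$ have the same nonzero norm. Applying $\psi \iota_i$ to the $i$-th component in \eqref{eq:orbit} gives $|\psi g_m - g_{m+1}| < |g_m|$. Hence $|\psi^a g_m| = |g_m|$ for all $a \geq 0$, contradicting \eqref{eq:scalar}.
\end{proof}

The following consequence is a form of de Jong's theorem \cite[Theorem~9.1]{dejong}; see \cite{frobenius-modules} for earlier work on modules without connection.

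\begin{cor} \label{C:unique}
The operator $\varphi$ has no nonzero fixed vector in $P(H)$. Consequently, a $\varphi$-module over $E$ has at most one model.
\end{cor}
\begin{proof}
Apply Lemma~\ref{L:rigidity} to a constant sequence. Given two models $N$ and $N'$, the identity map has $\varphi$-fixed image in $P(\Hom(N,N'))$, so $N \subseteq N'$; by symmetry $N = N'$.
\end{proof}

\section{Descent of models} \label{S:descent}

We now return to the imperfect base, where the connection is defined.

\begin{lemma} \label{L:descent}
Let $M_0$ be a $\varphi$-module over $E_0$ with integer slopes. Then any model $N$ of $M_0 \otimes_{E_0} E$ has a basis contained in $M_0$.
\end{lemma}
\begin{proof}
We first descend to the perfect closure of $R$. Identify $M_0$ with $E_0^r$. By Corollary~\ref{C:unique}, $N$ is stable under $G := \Aut(\ell/\Frac R)$. So is the reduction of $N \cap \Gamma^r$ modulo $p$, which by Lemma~\ref{L:rings}(c) is a lattice lying between $t^j (\Omega/p)^r$ and $t^{-j} (\Omega/p)^r$ for some $j$. By Galois descent for vector spaces, this lattice has a basis of vectors of Laurent polynomials over $\ell^G$, the perfect closure of $\Frac R$. Lift it to a matrix $Q$ over $\sigma^{-m_0}(\calR_f)[t^{\pm 1}]$, invertible over $\sigma^{-m_0}(\calR_f)((t))^\wedge$, for suitable $m_0$ and $f$.

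By Lemma~\ref{L:rings}(b) and (c), $N$ has a basis $QT$ with $T \in 1+p\Mat_r(\Gamma^-)$. This group meets $\GL_r(S)$ trivially, so $T$ is unique and hence $G$-invariant. After changing $f$, the coefficients of $T$ thus lie in $W(R_f^+)^G = W(R_f^{\mathrm{perf}})$.

This ring is topologically free over $\calR_f$ on the monomials $x^\alpha$ with $\alpha \in (\ZZ[p^{-1}] \cap [0,1))^n$. Let $\pi_m$ be the projection onto $\sigma^{-m}(\calR_f)$ which retains the terms with $q^m \alpha \in \ZZ^n$, and apply it to series coefficientwise. It is linear over the series that it fixes, and $\pi_m \sigma = \sigma \pi_{m+1}$. Put $u_m := (1-\pi_m)T$. Since the coefficients of $T$ tend to $0$, we have $|u_m| \to 0$.

Let $A$ and $B$ be the matrices of $\varphi$ in the bases $Q$ and $QT$, so that $B \in \GL_r(S)$ and
\begin{equation} \label{eq:gauge}
A \sigma(T) = TB.
\end{equation}
Take $m \geq m_0$, so that $\pi_m A = A$. Replacing $T$ by $\pi_m T$ in $B = T^{-1} A \sigma(T)$ shows that $b_m := (1-\pi_m) B$ is $O(|u_m|)$. Applying $1-\pi_m$ to \eqref{eq:gauge} now gives
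\[
A \sigma(u_{m+1}) = u_m B + T b_m + O(|u_m|^2).
\]
In terms of $w_m := T^{-1} u_m$, this reads
\[
B \sigma(w_{m+1}) B^{-1} = w_m + b_m B^{-1} + O(|w_m|^2).
\]
The matrix $b_m B^{-1}$ has entries in $S$. The matrix $w_m$ has entries in $\Gamma^-$, so it has the same norm as its image in $P(\End(N))$. Lemma~\ref{L:rigidity} therefore forces $w_m = 0$ for some $m \geq m_0$. Then $QT$ has coefficients in $\sigma^{-m}(\calR_f)$, and $\varphi^m$ carries it to a basis of $N$ contained in $M_0$.
\end{proof}

We can now state the local criterion. The treatment of the connection follows the idea of \cite[Lemma~6.6]{gku}.

\begin{theorem} \label{T:local}
Let $(M_0,F)$ be a $\varphi$-module over $E_0$ for $q=p$, with arbitrary slopes, and let $\nabla$ be a connection on $M_0$ for which $F$ is horizontal. If almost every specialization of $(M_0,F)$ has a model, then $(M_0,F)$ has a model over $S_0$. This model is stable under the actions of $t\frac{\partial}{\partial t}$ and the $x_i \frac{\partial}{\partial x_i}$.
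\end{theorem}
\begin{proof}
Let $r$ be the rank, and take $q := p^{r!}$ and $\varphi := F^{r!}$. By Lemma~\ref{L:interpolation}, $M_0 \otimes_{E_0} E$ has a model $N$ for $\varphi$. The span of $F(N)$ is another one, so it equals $N$ by Corollary~\ref{C:unique}. By Lemma~\ref{L:descent}, $N$ has a basis in $M_0$. As $S \cap E_0 = S_0$, this basis spans a model of $(M_0,F)$.

Let $\partial$ be one of the listed derivations, and let $B$ and $C$ be the matrices of $\varphi$ and $\nabla_\partial$ in this basis. The relation $\nabla_\partial \varphi = q \varphi \nabla_\partial$ gives
\[
q B \sigma(C) B^{-1} - C = \partial(B) B^{-1} \in \Mat_r(S_0).
\]
By Corollary~\ref{C:unique}, applied to $\End(N)$ with the Frobenius $q\varphi$, the matrix $C$ has no polar part.
\end{proof}

\section{From curves to overconvergence}

It remains to apply Theorem~\ref{T:local} at the boundary of a variety. Our hypothesis only concerns geometrically irreducible curves, so we first arrange that the specializations come from such curves.

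\begin{notation} \label{N:boundary}
Let $\Ubar$ be a smooth, affine, geometrically irreducible variety. Let $z \in \calO(\Ubar)$ be such that $R := \calO(\Ubar)/(z)$ is as in Notation~\ref{N:rings}. Put $Z := \Spec R$ and $U := \Ubar \setminus Z$, and let $\widehat{\calO}$ be the $z$-adic completion of $\calO(\Ubar)$. An \emph{arc} at a closed point $y \in Z$ is a $k[z]$-algebra map $\widehat{\calO} \to k(y)\llbracket z \rrbracket$ lifting $R \to k(y)$. It is \emph{algebraic} if it is the completion at $y$ of a smooth curve in $\Ubar$.
\end{notation}

\begin{lemma} \label{L:fibration}
There is a $k[z]$-algebra isomorphism $\widehat{\calO} \cong R\llbracket z \rrbracket$, lifting the identity of $R$, for which the fiber $R\llbracket z \rrbracket \to k(y)\llbracket z \rrbracket$ at every closed point $y \in Z$ is an algebraic arc.
\end{lemma}
\begin{proof}
We first show that any arc is congruent modulo $z^j$ to an algebraic one, for any $j \geq 2$. Its truncation is a finite subscheme $J \subset \Ubar$ of embedding dimension $1$, supported at a point $y$. Embed $\Ubar$ in a projective space and suppose that $\dim \Ubar \geq 2$. The hypersurfaces which contain $J$ and are transverse to $\Ubar$ at $y$ have positive density, since this is a nonempty condition on a finite jet. Those whose intersection with $\Ubar$ is geometrically irreducible have density $1$ \cite[Theorem~1.1]{charles-poonen}. Cut by a hypersurface with both properties, pass to the smooth locus, and repeat until a curve remains.

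By \'etaleness, each choice of lifts $\xi_i \in \widehat{\calO}$ of the $x_i$ determines an isomorphism $\widehat{\calO} \cong R\llbracket z \rrbracket$. Its fiber at $y$ is the unique arc at $y$ sending each $\xi_i$ to the constant $x_i(y)$. Enumerate the closed points $y_1,y_2,\dots$ of $Z$, and suppose that the fibers $\gamma_1,\dots,\gamma_{j-1}$ at the first $j-1$ of them are algebraic. Choose an algebraic arc $\gamma_j$ congruent to the fiber at $y_j$ modulo $z^{j+1}$. The product map $(\gamma_1,\dots,\gamma_j)$ is surjective, as it is so modulo $z$. We can therefore change the $\xi_i$ by multiples of $z^{j+1}$ so that $\gamma_1,\dots,\gamma_j$ are all fibers. The $z$-adic limit of these choices has the required property.
\end{proof}

\begin{lemma} \label{L:boundary}
Suppose that the restriction of $\calE \in \FIsoc(U)$ to every smooth curve in $U$ is overconvergent and tame. Then $\calE \in \FIsoc(U,\Ubar)$ after shrinking $\Ubar$ around the generic point of $Z$.
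\end{lemma}
\begin{proof}
Let $r$ be the rank of $\calE$, and fix an isomorphism as in Lemma~\ref{L:fibration}. By Lemma~\ref{L:covers}, we may prove overconvergence on the cover $t^e = z$, where $e := p^{r!}-1$. The $t$-adic completion of this cover is $R\llbracket t \rrbracket$. After shrinking, lift the cover to a smooth $p$-adically complete $W(k)$-algebra $\calA$, with a lift of $t$ and a Frobenius lift $\sigma'$ such that $\sigma'(t) = t^p$. Lift the chosen isomorphism to identify the $t$-adic completion of $\calA$ with $\calR_1 \llbracket t \rrbracket$. Shrinking again, we may realize $\calE$ as a free module over $\calA[t^{-1}]^\wedge[p^{-1}]$, and we fix a basis.

Let $M_0$ be the base extension of this module to $E_0$. It carries a Frobenius $F'$ for $\sigma'$, and a Frobenius $F$ for the lift $\sigma$ which raises $t$ and the $x_i$ to their $p$-th powers. They are related by the convergent Taylor series
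\begin{equation} \label{eq:taylor}
F'(v) = \sum_{I} \frac{(\sigma'(x) - \sigma(x))^I}{I!} F\big(\nabla_{\partial/\partial x}^I v\big),
\end{equation}
and by the same formula with the two lifts exchanged. Each specialization of $(M_0,F)$ is the value of $\calE$ on the cover $t^e=z$ of a punctured algebraic arc, so it has a model by Lemma~\ref{L:tame}. Theorem~\ref{T:local} gives a model $N_0$ of $(M_0,F)$ on which $\nabla$ is logarithmic. By \eqref{eq:taylor} and its counterpart, $F'(N_0)$ lies in $N_0$ and spans it.

We finish by gluing in the manner of Beauville--Laszlo \cite{bl}. By Lemma~\ref{L:rings}(c), $N_0$ has a basis $Q \in \GL_r(\Gamma_0)$. Approximating $Q$ modulo $p$ in the $t$-adic topology, we find a matrix $Q'$ over $\calA[t^{-1}]$ such that $(Q')^{-1} Q \in (1+p\Mat_r(\Gamma_0)) \GL_r(\Omega_0)$. Shrink so that $Q'$ is invertible over $\calA[t^{-1}]^\wedge$ and all of these matrices have level $1$. The map
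\[
\calA[t^{-1}]^\wedge / \calA \to \calR_1((t))^\wedge / \calR_1\llbracket t \rrbracket
\]
is bijective. By its surjectivity, the proof of Lemma~\ref{L:rings}(b) works with $\calA[t^{-1}]^\wedge$ in place of $\Gamma^-$. Hence some basis of $\calE$ is also a basis of $N_0$. By its injectivity, the matrix of $F'$ in this basis lies in $\GL_r(\calA[p^{-1}])$, and $\nabla$ is a logarithmic connection over $\calA[p^{-1}]$. Restricting these data to the strict neighborhood $t \neq 0$ shows that $\calE$ is overconvergent.
\end{proof}

\begin{theorem}[Grubb--Kedlaya--Upton] \label{T:main}
Let $\calE$ be an object of $\FIsoc(X)$. Assume that there is a dominant morphism $Y \to X$, from a geometrically irreducible variety $Y$, such that the pullback of $\calE$ to every smooth curve in $Y$ is overconvergent and tame. Then $\calE$ is overconvergent.
\end{theorem}
\begin{proof}
We may replace $Y$ by any dense open subscheme. So let $Y$ be smooth and affine of dimension $d$, which we may take to be positive, and let $\Ybar$ be a normal projective compactification. By \cite[Theorem~1]{more-etale}, there is a finite morphism $g: \Ybar \to \PP^d$ which is \'etale over $\AAA^d$ and maps $\Ybar \setminus Y$ into the hyperplane at infinity. Replace $Y$ by $g^{-1}(\AAA^d)$. By Lemma~\ref{L:standard}(b), it suffices to show that the pullback $\calE_Y$ of $\calE$ to $Y$ is overconvergent.

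Since $\Ybar$ is normal and $k$ is perfect, each generic point of $\Ybar \setminus Y$ has a neighborhood $\Ubar$ as in Notation~\ref{N:boundary}, with $U = \Ubar \cap Y$. By Lemma~\ref{L:boundary}, $\calE_Y$ is overconvergent within a smooth open subscheme of $\Ybar$ whose complement has codimension at least $2$. Let $\Sigma$ be the image of this complement under $g$. Over $\PP^d \setminus \Sigma$, the map $g$ is a finite surjection of smooth varieties, hence flat. Lemma~\ref{L:covers} gives $g_* \calE_Y \in \FIsoc(\AAA^d, \PP^d \setminus \Sigma)$, so $g_* \calE_Y$ is overconvergent by Lemma~\ref{L:standard}(c). Hence so is $g^* g_* \calE_Y$, and so is its direct summand $\calE_Y$.
\end{proof}

\begin{remark}
This is \cite[Theorem~9.7]{gku}, except that we have not needed the further assumption made there that $\calE$ is overconvergent on the curves in $X$. Geometric irreducibility of $Y$ is implicit there in the convention on curves. If $Y$ has a larger field of constants $k'$ and curves are taken over $k'$, the conclusion still holds: apply the theorem to $X_{k'}$, then Lemma~\ref{L:covers} to $X_{k'} \to X$.
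\end{remark}

\section{A remaining question}

We have not removed the tameness hypothesis. It enters only through Lemma~\ref{L:tame}, which provides models on whole discs. Without it, the specializations are defined on annuli whose radii may vary with $s$, and the proof of Lemma~\ref{L:finite} does not apply. This suggests a local form of \cite[Conjecture~5.17]{notes}.

\begin{question}
Let $(M_0,F,\nabla)$ be a Frobenius module with integrable connection over $E_0$. Suppose that almost every specialization has a basis in which the matrices of $F$ and $\nabla$ converge on some annulus $\rho_s \leq |t| < 1$. Does $M_0$ have a basis in which they converge on a single annulus $\rho \leq |t| < 1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{bl}
A. Beauville and Y. Laszlo, Un lemme de descente, \textit{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{320} (1995).

\bibitem{berger}
L. Berger, Bloch and Kato's exponential map: three explicit formulas, \textit{Doc. Math.}, Extra Volume Kato (2003).

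\bibitem{charles-poonen}
F. Charles and B. Poonen, Bertini irreducibility theorems over finite fields, \textit{J. Amer. Math. Soc.} \textbf{29} (2016); corrected version, arXiv:1311.4960.

\bibitem{cc}
F. Cherbonnier and P. Colmez, Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques d'un corps local, \textit{J. Amer. Math. Soc.} \textbf{12} (1999).

\bibitem{colmez}
P. Colmez, $(\varphi,\Gamma)$-modules et repr\'esentations du mirabolique de $\GL_2(\QQ_p)$, \textit{Ast\'erisque} \textbf{330} (2010).

\bibitem{dejong}
A. J. de Jong, Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic, \textit{Invent. Math.} \textbf{134} (1998).

\bibitem{drinfeld}
V. Drinfeld, On a conjecture of Deligne, \textit{Mosc. Math. J.} \textbf{12} (2012).

\bibitem{gku}
T. Grubb, K. S. Kedlaya, and J. Upton, A cut-by-curves criterion for overconvergence of $F$-isocrystals, arXiv:2202.03604.

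\bibitem{more-etale}
K. S. Kedlaya, More \'etale covers of affine spaces in positive characteristic, \textit{J. Algebraic Geom.} \textbf{14} (2005).

\bibitem{frobenius-modules}
K. S. Kedlaya, Frobenius modules and de Jong's theorem, \textit{Math. Res. Lett.} \textbf{12} (2005).

\bibitem{semistable1}
K. S. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals, I: Unipotence and logarithmic extensions, \textit{Compos. Math.} \textbf{143} (2007).

\bibitem{semistable2}
K. S. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals, II: A valuation-theoretic approach, \textit{Compos. Math.} \textbf{144} (2008).

\bibitem{notes}
K. S. Kedlaya, Notes on isocrystals, \textit{J. Number Theory} \textbf{237} (2022); arXiv:1606.01321.

\bibitem{companions2}
K. S. Kedlaya, \'Etale and crystalline companions, II, arXiv:2008.13053.

\bibitem{shiho-curves}
A. Shiho, Cut-by-curves criterion for the overconvergence of $p$-adic differential equations, arXiv:0906.4383.

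\bibitem{shiho-purity}
A. Shiho, Purity for overconvergence, \textit{Selecta Math.} \textbf{17} (2011); arXiv:1007.3345.

\end{thebibliography}

\end{document}
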